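\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,framed,hyperref}
\definecolor{shadecolor}{gray}{0.95}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\syn}{syn}

\title{Semidefinite Programs Are Not Optimal for Bounded-Degree CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\xi>0$, we construct a constraint satisfaction problem (CSP), with each variable in at most two constraints, and a constant $\gamma>0$ with the following property. A polynomial-time algorithm achieves ratio $1-\xi\gamma$ on all instances, while neither sum-of-squares of linear degree nor any semidefinite program of polynomial size achieves a ratio better than $1-\gamma$. Bounded-degree CSPs are the source of the known linear hardness results for $k$-Set Packing and $k$-Dimensional Matching, and their tight approximability has been an open question. Without a degree bound, Raghavendra's theorem says that one semidefinite program is optimal for every CSP, and it was recently suggested that adding local search gives the same theory in bounded degree. Our result rules this out. The proof lets a solution earn credit by exhibiting flaws in the structure of its instance, and shows that an instance with few flaws is essentially a union of quantum codes, where Gaussian elimination is robust. We also prove that it is undecidable whether a degree-two CSP is always satisfiable or is hard to approximate.
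\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) has degree $d$ if no variable occurs in more than $d$ constraints. Such problems govern the approximability of packing. Lee, Svensson and Thiery \cite{LST} reduced them to $k$-Dimensional Matching and raised its hardness from $\Omega(k/\log k)$ \cite{HSS} to $k/(12+\eps)$. Minzer and Zheng \cite{MZ} reached $k/(8+\eps)$. Hajiaghayi and Mittal \cite{HM} then showed that $(1/4+o(1))k$ is the right ratio for $k$-Dimensional Matching, $k$-Set Packing and $k$-Matroid Intersection. These results concern large $k$, and fixed parameters are much less understood. For instance, $3$-Dimensional Matching is hard within $95/94$ \cite{CC}, whereas local search gives $4/3+\eps$ \cite{Cygan}. The paper \cite{LST} ends by asking for the tight approximability of CSPs whose degree and alphabet are both bounded.

Without a degree bound, this question has a complete answer. Under the Unique Games Conjecture, whose proof was recently announced \cite{UG}, the best ratio for every CSP equals the integrality gap of a basic semidefinite program (SDP) \cite{Rag}. This ratio can be computed to any precision \cite{RS}. In bounded degree, local search can improve on SDP rounding \cite{FKL,HK}. Buhai et al.\ \cite{BGH} showed that this combination is optimal for Max-Cut, up to polylogarithmic factors in the gain. They suggested that it may be optimal for all bounded-degree CSPs, which would give an analogue of Raghavendra's theorem. Our main result is that no such analogue can be based on an SDP.

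\begin{shaded}
\begin{theorem}\label{thm:main}
For every $\xi>0$ there are a constraint language $\Lambda$ and a constant $\gamma>0$ such that the following hold for instances of $\Lambda$ of degree at most two.
\begin{enumerate}
\item[(a)] A deterministic polynomial-time algorithm achieves ratio $1-\xi\gamma$ on every instance.
\item[(b)] For infinitely many $n$, there is an instance with $n$ constraints and value at most $1-\gamma$ on which the sum-of-squares relaxation of degree $\Omega(n)$ has value $1$.
\item[(c)] For every $c<1$, no SDP relaxation of polynomial size has value at most $c$ on all instances of value at most $1-\gamma$.
\end{enumerate}
\end{theorem}
\end{shaded}

The theorem is unconditional. An integrality gap limits every guarantee that is proved against the value of the relaxation, whatever rounding and local search are used. Thus every algorithm analysed in that way loses at least $\gamma$ on $\Lambda$, while ours loses an arbitrarily small fraction of $\gamma$. Gaussian elimination is well known to beat SDPs on \emph{satisfiable} linear equations. Here it does so in the approximation ratio, with no promise on the instance. Degree two is the smallest possible, since degree one is trivial.

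The computability of the optimal ratio fails as well.

\begin{shaded}
\begin{theorem}\label{thm:undec}
From a Turing machine $\mathcal M$ one can compute a language $\Lambda$ of predicates and a rational $\gamma>0$ such that the following hold for instances of degree at most two. If $\mathcal M$ does not halt, every instance is satisfiable and can be satisfied in polynomial time. If $\mathcal M$ halts, it is $\mathbf{NP}$-hard to distinguish satisfiable instances from instances of value at most $1-\gamma$.
\end{theorem}
\end{shaded}

So, unless $\mathbf P=\mathbf{NP}$, no algorithm computes the optimal ratio of a given bounded-degree CSP to a given precision, or decides whether it has an approximation scheme.

Our languages are designed for the purpose, the constants $\gamma$ are tiny, and Theorem~\ref{thm:main} uses payoffs in $[0,1]$, as \cite{Rag} allows. We do not determine the threshold of $k$-Dimensional Matching for any fixed $k$.

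\subsection{From Quantum Codes to Bounded-Degree CSPs}
Dinur, Filmus, Harsha and Tulsiani \cite{DFHT} built linear systems that fool sum-of-squares from high-dimensional expanders. Hopkins and Lin \cite{HL} reached linear degree using the good quantum codes of \cite{PK,LZ}. We use their method for the gap in Theorem~\ref{thm:main}(b). Such systems are so structured that one can refute them efficiently once the structure is promised; see \cite{BLRS} for another family of structured instances on which noisy linear equations are easy. A promise is of no use for an approximation ratio, because the same constraints can be rearranged into hard instances. Our contribution is a language that enforces the structure through its objective, together with an algorithm that copes with every way in which the structure can fail.

\paragraph{Further References:} Hardness in bounded degree is usually obtained by random sparsification \cite{Trevisan,LM,LST,BGH}. SDP rounding with local improvement has been extended to other Boolean $2$-CSPs \cite{GHL}. For constant-time algorithms on bounded-degree CSPs, a basic linear program is optimal \cite{Yoshida}. Theorem~\ref{thm:undec} rests on the undecidability theorem behind the disproof of the Aldous--Lyons conjecture \cite{BCLV,BCV}. That theorem was used in \cite{LTV} to show that local statistics of bounded-degree graphs admit no effective regularity lemma.

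\subsection{Technical Overview}
Regard the constraints of a degree-two instance as vertices and its variables as links between them. Over a large alphabet, each link can carry a description of its neighbourhood. Section~\ref{sec:reduction} uses this to simulate any problem in which a solver colours a bounded-degree network and each vertex pays a loss that depends on what it sees nearby.

\paragraph{Flaws earn credit.} In our main problem a vertex either pays a small fee or takes part in a system of linear equations. The intended network is an expanding square complex. If a square fails to close, the solver can prove it by giving different names to the ends of two paths. If the network expands poorly, the solver can prove it by labelling the vertices with vectors that make a certain quadratic form positive. Both proofs earn credit, which can be sent along the links to pay fees elsewhere. The intended network offers no credit. Its equations are far from satisfiable, so all fees must be paid, although sum-of-squares believes that none are due.

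\paragraph{Few flaws yield a code.} The algorithm finds the best vectors with an SDP, and the dual solution marks the vertices at which expansion fails. It removes those vertices and the locally flawed ones, and repeatedly removes links that have lost many squares. We show that each remaining component is either exactly satisfiable or far from satisfiable. Gaussian elimination decides which. A maximum flow then distributes the credit.

\paragraph{Comparing with the optimum.} A minimum cut identifies the region where fees remain unpaid. That region has few flaws and a small boundary, so almost all of it survives the removals. There the optimum can neither avoid the fees of unsatisfiable components nor earn more credit than the dual solution allows. Hence it does no better than the algorithm, up to a small error.

\section{Preliminaries}

\begin{definition}[CSP]
A \emph{language} $\Lambda$ consists of a finite alphabet $\Sigma$ and finitely many payoff functions $\Sigma^k\to[0,1]\cap\mathbb Q$. Payoffs with values in $\{0,1\}$ are \emph{predicates}. An instance $\Pi$ is a list of $n$ constraints, each applying a payoff to $k$ distinct variables. The value of an assignment is its average payoff, and $\val(\Pi)$ is the maximum value.
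\end{definition}

The sum-of-squares relaxation of degree $d$ maximises the pseudo-expected value over all pseudo-expectations of degree $d$ in the indicators of the labels. For general SDPs we use the model of \cite{LRS}. A relaxation of size $r$ for a given set of variables is an affine slice of the cone of $r\times r$ positive semidefinite matrices. It has a point for each assignment and an affine objective for each instance, and the objective agrees with the value on those points.

\begin{definition}[Network]
Fix a finite set $S$ of link names and a finite set of types. The \emph{ports} are $P=\{s,\bar s:s\in S\}$. A \emph{network} $N$ has a set $V$ of $n$ vertices, a type for each vertex, and for each $s\in S$ a partial injection $v\mapsto sv$ without fixed points, whose inverse is $\bar s$. The port $p$ of $v$ is \emph{open} if $pv$ is undefined. Otherwise $(v,p)$ and $(pv,\bar p)$ denote the same \emph{link}.
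\end{definition}

For $X\subseteq V$, let $E(X)$ and $\partial X$ be the numbers of links with two ends and with exactly one end in $X$. For a function $f$ on vertices, $f(X)$ is its sum over $X$.

\begin{definition}[Local problem]
Fix a finite set of colours and a radius $r\ge1$. The \emph{view} of $v$ in a coloured network maps each word $w$ of at most $r$ ports to the type and colour of $wv$, or to $\bot$ if $wv$ is undefined. A \emph{local problem} assigns a rational loss in $[0,M]$ to each view, and loss $0$ to each view that contains $\bot$. We write $\opt(N)$ for the minimum total loss of a colouring.
\end{definition}

A view does not reveal whether two words lead to the same vertex. Throughout, $B=(|P|+1)^r$ bounds the size of a ball of radius $r$. With $B$ colours, a greedy colouring separates all vertices at distance at most $r$. We call such a colouring \emph{separating}.

A \emph{flow of capacity $L$} sends an amount in $[-L,L]$ along each link, and $\inn(v)$ is the net amount entering $v$. We use the following form of the max-flow min-cut theorem, where $x_+=\max(x,0)$.

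\begin{lemma}\label{lem:flow}
For $U\subseteq V$ and $\ell:U\to\mathbb Q$, the minimum of $\sum_{v\in U}(\ell(v)-\inn(v))_+$ over flows of capacity $L$ equals $\max_{T\subseteq U}(\ell(T)-L\,\partial T)$. An optimal flow can be found in polynomial time, with the same common denominator as $\ell$ and $L$.
\end{lemma}

\section{Value Preserving Reduction from Local Problems to Degree-Two CSPs}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Given a local problem and a rational $\kappa\in(0,1/M]$, one can compute a language $\Lambda$ with the following properties. Each instance $\Pi$ of degree at most two defines a network $N$ on its constraints, and each network arises in this way.
\begin{enumerate}
\item[(i)] A colouring yields, in polynomial time, an assignment in which each constraint $v$ has payoff at least $1-\kappa\loss(v)$. Each label depends on $O(1)$ colours.
\item[(ii)] An assignment yields a colouring and a set $Z$ of constraints of payoff $0$, such that each $v$ at distance more than $r$ from $Z$ has payoff at most $1-\kappa\loss(v)$.
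\end{enumerate}
If $\kappa MB\le1$, then $\val(\Pi)=1-\kappa\opt(N)/n$. If the losses are in $\{0,1\}$ and $\kappa=1$, the payoffs are predicates.
\end{theorem}

\begin{remark}
A degree-two CSP is a special case of weighted $k$-Set Packing, by a simple variant of the gadget in \cite{LST}. Give each variable a $\Sigma\times\Sigma$ grid without its diagonal. For each constraint and each labelling of its variables, create a set whose weight is the payoff. The set contains an element private to the constraint. For each of its variables, with label $a$, it contains row $a$ of the grid at the first occurrence and column $a$ at the second. Sets of different constraints are disjoint exactly when their labels agree, so the best packing has weight $n\val(\Pi)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
There is one payoff for each type, and its positions are indexed by $P$. We set $su=v$ when position $s$ of constraint $u$ and position $\bar s$ of constraint $v$ hold the same variable. All other ports are open. Since the degree is at most two, this defines a network. Conversely, we obtain any network by placing one variable on each link and one on each open port.

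\subparagraph{Final Construction:} There are two kinds of labels. A \emph{cap} is a set $\{p,p'\}$ of one or two ports with $p'\ne\bar p$. A \emph{message} assigns one view to each of two opposite ports $s,\bar s$. Consider a constraint and a view $\omega$ whose root has the type of that constraint. We call $\omega$ \emph{consistent} if, at every position $p$, one of the following holds:
\begin{itemize}
\item the label is a cap containing $p$, and $\omega(p)=\bot$;
\item the label is a message that assigns $\omega$ to $p$ and some $\omega'$ to $\bar p$, and $\omega(wp)=\omega'(w)$ for all words $w$ shorter than $r$.
\end{itemize}
The payoff is the maximum of $1-\kappa\loss(\omega)$ over consistent views, or $0$ if there are none.

\subparagraph{Equivalence.} For (i), label each link with the true views of its ends. Label every other variable with the set of positions at which it occurs, which is a cap. All true views are then consistent.

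For (ii), let $Z$ be the set of constraints with no consistent view. For $v\notin Z$, choose a consistent view $\omega_v$ that attains the payoff, and give $v$ the colour of its root. Colour $Z$ arbitrarily. No cap contains two opposite ports, so a link $(v,p)$ with both ends outside $Z$ carries a message. Hence $\omega_v(wp)=\omega_{pv}(w)$. Now let $v$ be at distance more than $r$ from $Z$. If its true view contains $\bot$, its loss is $0$ and there is nothing to prove. Otherwise, induction on the length of the word shows that $\omega_v$ is its true view.

Finally, (ii) bounds the total payoff by $n-\kappa\opt(N)+\kappa MB|Z|-|Z|$. With (i), this gives the formula for $\val(\Pi)$.
\end{proof}

\section{From Linear Equations to a Local Problem}\label{sec:main}

The next theorem, combined with Theorem~\ref{thm:reduction}, implies Theorem~\ref{thm:main}; the details are in Appendix~\ref{app:main}. A \emph{refutation} of a linear system over $\FF$ derives $0=1$ by repeatedly adding two equations. Its \emph{width} is the largest number of variables in an equation that it uses.

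\begin{theorem}\label{thm:local}
There is $\gamma_0>0$ such that for every $\xi>0$ some local problem has the following properties.
\begin{itemize}
\item (Algorithm) On every network, a colouring of loss at most $\opt(N)+\xi\gamma_0n$ can be found in deterministic polynomial time.
\item (Gap) There are arbitrarily large networks with $\opt(N)\ge\gamma_0n$. Each comes with a linear system over $\FF$ that has $O(1)$ bits per equation and needs refutations of width $\Omega(n)$, and with a map from bit assignments to colourings. Each colour depends on $O(1)$ bits, and each vertex has loss $0$ whenever certain $O(1)$ equations hold.
\end{itemize}
\end{theorem}

\paragraph{Codes and constants.} For a pair $C=(C_L,C_R)$ of linear codes in $\FF^\Delta$, consider $\Delta\times\Delta$ matrices. The code $C^\otimes$ consists of those with all columns in $C_L$ and all rows in $C_R$. The code $C^+$ consists of the sums $a+b$ in which $a$ has its columns in $C_L$ and $b$ has its rows in $C_R$. With $C^\perp=(C_L^\perp,C_R^\perp)$, we have $(C^\otimes)^\perp=(C^\perp)^+$.

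The pair is \emph{$\rho$-good} if both codes have distance at least $\rho\Delta$ and every $y\in C^+$ has a decomposition $y=a+b$ with $\rho\Delta(\|a\|+\|b\|)\le|y|$. Here $\|a\|$ counts nonzero columns, $\|b\|$ counts nonzero rows, and $|y|$ is the Hamming weight. Two repetition codes form a $\frac12$-good pair. Indeed, after complementing both terms we may assume $\|a\|+\|b\|\le\Delta$, and $|y|=\Delta(\|a\|+\|b\|)-2\|a\|\|b\|$.

Let $\rho\le1/2$ be the constant of Theorem~\ref{thm:KP}, and put
\[
\lambda=2^{-17}\rho^4,\qquad \mu=\lambda/128,\qquad \gamma_0=\mu/(48\Delta^2).
\]
Here $\Delta\ge144/\rho^2$ is a constant for which Theorem~\ref{thm:KP} applies and Theorem~\ref{thm:LPS} gives eigenvalue bound $\lambda/4$. Fix $C$ of dimensions $(\Delta/4,3\Delta/4)$ such that $C$ and $C^\perp$ are $\rho$-good.

\paragraph{Squares and cores.} We use $\Delta/2$ \emph{left} and $\Delta/2$ \emph{right} link names. The $\Delta$ left ports index the rows of our matrices, and the $\Delta$ right ports index the columns. A \emph{square} at $v$ is a triple $(v,p,q)$ with $p$ left and $q$ right. It is \emph{closed} if $pqv=qpv$. Its sides are then $(v,p)$, $(v,q)$, and the \emph{parallel} links $(qv,p)$, $(pv,q)$.

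A \emph{cochain} $e$ places a word of $C_R$ on each left link and a word of $C_L$ on each right link. Let $|e|$ count its nonzero links. For a family $\alpha$ of matrices $\alpha_v\in C^\otimes$, define a cochain $\delta\alpha$ as follows. On a left link $(v,p)$ it is row $p$ of $\alpha_v$ plus row $\bar p$ of $\alpha_{pv}$. On right links we use columns in the same way. Put
\[
[e]_v(p,q)=e(v,p)(q)+e(v,q)(p),\qquad \delta e(v,p,q)=[e]_v(p,q)+[e]_{pqv}(\bar p,\bar q).
\]
On a closed square, $\delta e$ is a sum of one entry from each side. We have
\begin{equation}\label{eq:cob}
[\delta\alpha]_v(p,q)=\alpha_{pv}(\bar p,q)+\alpha_{qv}(p,\bar q),
\end{equation}
so $\delta\delta\alpha=0$ on closed squares.

For a set $K$ of links, a \emph{$K$-square} is a closed square with all sides in $K$. We call $K$ a \emph{core} if each of its links lies in a $K$-square for at least $(1-\rho/2)\Delta$ of the $\Delta$ transverse ports. Unions of cores and connected components of cores are cores. Write $V(K)$ for the set of ends of links in $K$. A vertex set $X$ is \emph{sparse} if $E(X)\le\lambda\Delta|X|$, and \emph{dense} otherwise.

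\paragraph{The local problem.} Let $W$ be the random walk matrix that follows a uniform port and stays in place if the port is open. It is symmetric. For an even integer $t\ge2$, put
\[
\Phi(x)=x^t(1+x)/2,\qquad \eps=(\lambda/4)^{2t},\qquad Q=\Phi(W)^2(I-W)-\eps I,\qquad r=2t+3.
\]
Each row of $Q$ has $\ell_1$-norm at most $3$ and is supported within distance $r$. We choose $t$ and further positive rational constants $\eta,g,\zeta,L$ at the end of the analysis.

The type of $v$ lists a codeword for each link $(v,s)$ with $s\in S$, so the types define a cochain $\beta$. The colour of $v$ consists of:
\begin{itemize}
\item a bit saying whether $v$ is \emph{active}, a matrix $\alpha_v\in C^\otimes$, and a name $\psi(v)\in[B]$;
\item a vector $x_v$ from a finite set $\mathcal X\ni0$ of rational vectors of norm at most $1$;
\item the amounts that a flow of capacity $L$ sends along the links $(v,s)$.
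\end{itemize}
A link is \emph{violated} if $\delta\alpha\ne\beta$ on it. An active vertex is \emph{unhappy} if it has a violated link or an inactive neighbour. Define
\[
\gain(v)=\sum_uQ_{vu}\langle x_v,x_u\rangle,\qquad
\ell(v)=\gamma_0\,\one[v\text{ inactive}]+\one[v\text{ unhappy}]-g\cdot\gain(v).
\]
These take finitely many values, and flow amounts are multiples of a common denominator of them and $L$.

A vertex $v$ is \emph{exposed} if its view contains $\bot$, or if some square at $v$ has $\psi(pqv)\ne\psi(qpv)$ or $\delta\beta(v,p,q)\ne0$. The loss of $v$ is $0$ if it is exposed, and $(\ell(v)-\inn(v))_+$ otherwise. This is a function of the view.

Call $v$ \emph{defective} if its view contains $\bot$, or if some square at $v$ is not closed or has $\delta\beta\neq0$. Only defective vertices can be exposed, and a separating $\psi$ exposes all of them.

\paragraph{Structure of a network.} The following five claims are proved in Appendix~\ref{app:claims}. The first adapts the local minimality argument for square complexes \cite{DELLM,DHLV} to cores.

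\begin{claim}\label{cl:fill}
Take any $\rho$-good pair of codes. Let $K$ be a core such that all subsets of $V(K)$ of size at most $m$ are sparse. Let $e$ be a cochain on $K$ with $|e|\le m/2$, and let $\syn(e)$ count the $K$-squares with $\delta e\ne0$. Then some $\alpha$, nonzero on at most $|e|$ vertices, satisfies $|e+\delta\alpha|\le\syn(e)$ on $K$.
\end{claim}

\begin{claim}\label{cl:sdp}
For every $\zeta>0$ there is a finite set $\mathcal X$ with the following property. In polynomial time we can find a nonnegative diagonal matrix $D\succeq Q$ and vectors $x_v\in\mathcal X$ with $\sum_v|\gain(v)-D_v|\le\zeta n$.
\end{claim}

For the remaining claims, fix any nonnegative diagonal $D\succeq Q$ and put $J=\{v:D_v>\eps\}$. Let $0<\eta\le\mu/2$, and let $t$ be large enough in terms of $\eta,\rho,\Delta$.

\begin{claim}\label{cl:round}
For every dense $X\subseteq V\setminus J$ there is $Y\subseteq V$ with $|Y|\le|X|/\mu$, $|Y\cap X|\ge\mu|X|$ and $\partial Y\le\eta|X|$.
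\end{claim}

Let $K^*$ be the largest core whose links avoid $J$ and the defective vertices. It is found by repeatedly deleting links that lie in too few squares. A vertex is \emph{interior} if all its $2\Delta$ links are in $K^*$. A component of $K^*$ is \emph{solvable} if some $\alpha$ violates none of its links.

\begin{claim}\label{cl:prune}
There is $C_0$, depending only on $\rho$ and $\Delta$, such that every set $T$ of non-defective vertices contains at most $C_0(\eta n+\partial T+|J\cap T|)$ vertices that are not interior.
\end{claim}

\begin{claim}\label{cl:comp}
Let $K$ be a component of $K^*$. All subsets of $V(K)$ of size at most $\mu|V(K)|/4$ are sparse. Suppose that $K$ is not solvable, and take any $\alpha$ and $Y\subseteq V(K)$. If $u$ links of $K$ meet $Y$ and are violated or leave $Y$, then $|Y|\le24\Delta u/\mu$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
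Let $F$ be the set of vertices in the unsolvable components of $K^*$.

\subparagraph{Soundness:} We show that every colouring and every set $T$ of non-defective vertices satisfy
\begin{equation}\label{eq:lower}
\text{total loss}\ \ge\ \gamma_0|T\cap F|-gD(T)-(L+1+3gB)\,\partial T .
\end{equation}
No vertex of $T$ is exposed, so the total loss is at least $\ell(T)-L\,\partial T$. Since $D\succeq Q$, the terms of $\gain(T)$ with both vertices in $T$ sum to at most $D(T)$. The other terms involve vertices of $T$ within distance $r$ of its complement. Hence $\gain(T)\le D(T)+3B\,\partial T$.

Let $Y$ be the set of active vertices of $T\cap F$, and suppose that $y$ of them are unhappy. A link of $K^*$ that meets $Y$ and is violated or leaves $Y$ either leaves $T$ or has an unhappy end in $Y$. Summing Claim~\ref{cl:comp} over the components gives $|Y|\le(24\Delta/\mu)(2\Delta y+\partial T)$. Thus $\gamma_0|Y|\le y+\partial T$, and the first two terms of $\ell$ sum over $T$ to at least $\gamma_0|T\cap F|-\partial T$. This proves \eqref{eq:lower}.

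\subparagraph{Completeness:} The algorithm proceeds as follows.
\begin{enumerate}
\item Choose a separating $\psi$, and compute $D$ and $x$ by Claim~\ref{cl:sdp}.
\item Compute $K^*$, and run Gaussian elimination on each component.
\item Activate exactly the vertices of the solvable components, using the solutions found.
\item Choose the flow by Lemma~\ref{lem:flow}, applied to the non-defective vertices.
\end{enumerate}
Its loss equals $\ell(T)-L\,\partial T\ge0$ for some set $T$ of non-defective vertices. An interior vertex is never unhappy, and it is inactive only if it lies in $F$. If $T$ has $z$ vertices that are not interior, the loss is therefore at most
\begin{equation}\label{eq:upper}
\gamma_0|T\cap F|+z-gD(T)+g\zeta n-L\,\partial T .
\end{equation}
Assume $g\zeta\le1$. Then \eqref{eq:upper} is at most $2n-gD(T)-L\,\partial T$, because $z$ may be replaced by the number of such vertices' unit charges and each vertex is charged at most $1$ before its gain. As the loss is nonnegative, we get $\partial T\le2n/L$ and $|J\cap T|\le D(T)/\eps\le2n/(g\eps)$.

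Now subtract \eqref{eq:lower}, for an optimal colouring and the same $T$, from \eqref{eq:upper}. By Claim~\ref{cl:prune}, the loss of the algorithm exceeds $\opt(N)$ by at most
\[
z+g\zeta n+(1+3gB)\,\partial T\ \le\ \Big(C_0\eta+\frac{2C_0}{g\eps}+g\zeta+\frac{2(C_0+1+3gB)}{L}\Big)n .
\]
Choose $\eta$, then $t$ (which fixes $\eps$ and $B$), then $g$, then $\zeta$, and finally $L$. In this order, each of the four terms can be made at most $\xi\gamma_0/4$.

\subparagraph{The gap network:} Take $G$ and $A$ from Theorem~\ref{thm:LPS}, and let $V=G\times\{0,1\}^2$. Each $a\in A$ gives a left name $(u,i,j)\mapsto(au,1-i,j)$ and a right name $(u,i,j)\mapsto(ua,i,1-j)$. All squares are closed. On functions of $(i,j)$ alone, $W$ has eigenvalues $1,0,0,-1$. On their orthogonal complement its norm is at most $\lambda/4$. So the network is connected and $Q\preceq0$, and we may take $D=0$.

Call a vertex even or odd according to $i+j$. Identify the four triples that describe the same square, which leaves $|G|\Delta^2$ squares. For a binary vector $y$ on squares, let $y_v$ be the matrix of its values on the squares at $v$. Consider unknowns $\alpha_v\in C^\otimes$ at the even vertices, written in a basis. A right-hand side $b$ defines a linear system with one equation per square: the entries of its two even corners sum to the value of $b$. This is the system of a quantum Tanner code \cite{LZ}.

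Both $C^\otimes$ and $(C^\perp)^\otimes$ have dimension $3\Delta^2/16$. The vectors $b$ with $b_v\in C^+$ at every odd $v$ thus form a space of dimension at least $\frac58|G|\Delta^2$. The solvable right-hand sides have dimension at most $\frac38|G|\Delta^2$. Fix $b$ in the first space for which the system has no solution.

Each link has exactly one odd end, so we can choose $\beta$ with $[\beta]_v=b_v$ at every odd $v$. The odd corners of a square are opposite, which gives $\delta\beta=0$. Hence no vertex is defective, and $K^*$ consists of all links. By \eqref{eq:cob}, a solution of $\delta\alpha=\beta$ would solve the system, so $K^*$ is not solvable. Inequality \eqref{eq:lower} with $T=V$ gives $\opt(N)\ge\gamma_0n$.

We map a bit assignment to a colouring as follows. All vertices are active, all vectors and flows are zero, and the names are fixed. At an odd $v$, form the matrix with entries $\alpha_{pv}(\bar p,q)+\beta(v,p)(q)$. Let $\alpha_v$ be this matrix if it lies in $C^\otimes$, and $0$ otherwise. Its rows always lie in $C_R$. If the equations on the squares at $v$ hold, its entries also equal $\alpha_{qv}(p,\bar q)+\beta(v,q)(p)$. Its columns then lie in $C_L$, and no link at $v$ is violated. So a vertex has loss $0$ whenever the equations at the odd vertices within distance one of it hold.

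\subparagraph{Width:} We follow the argument of \cite{HL}. A binary vector $y$ on squares specifies a sum of equations. This sum involves $\alpha_v$ exactly when $y_v\notin(C^\perp)^+$. Call such an even vertex \emph{bad}, and let $w(y)$ count the bad vertices.

Let $Y_0$ be spanned by the words of $(C^\perp)^\otimes$ placed on the squares at an odd vertex. Adding an element of $Y_0$ changes neither $\langle y,b\rangle$ nor the set of bad vertices, since adjacent vertices share whole rows or columns. Let $\|y\|$ be the least weight in $y+Y_0$, and put $m=\mu n/4$. We claim that
\begin{equation}\label{eq:width}
\|y\|\le m/4\quad\Longrightarrow\quad\|y\|\le5\Delta^3w(y).
\end{equation}

Take $y$ of least weight in its coset. Define a cochain $e$ for the pair $C^\perp$, working at the even vertices. At a bad vertex all links get $0$. At any other even $v$, choose $[e]_v=y_v$ with at most $|y_v|$ nonzero links, which is possible because $C^\perp$ is $\rho$-good. Then $|e|\le2|y|\le m/2$. Also $\delta e$ vanishes on squares without a bad corner, so $\syn(e)\le4\Delta^2w(y)$.

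Claims~\ref{cl:comp} and~\ref{cl:fill} give $\alpha$ with $|e+\delta\alpha|\le4\Delta^2w(y)$. Add to $y$ the matrices $\alpha_v$ at the odd vertices, obtaining $y'\in y+Y_0$. By \eqref{eq:cob}, $y'_v=[e+\delta\alpha]_v$ at every even vertex that is not bad. Thus $|y'|\le\Delta|e+\delta\alpha|+\Delta^2w(y)$, which proves \eqref{eq:width}.

The last line of a refutation has $w(y)=0$ and $\langle y,b\rangle=1$. So $y\notin Y_0$, and \eqref{eq:width} forces $\|y\|>m/4$. The function $\|\cdot\|$ is subadditive and is at most $1$ on the original equations. For large $n$, some line therefore has $m/8<\|y\|\le m/4$. By \eqref{eq:width} it involves at least $m/(40\Delta^3)$ bits.
\end{proof}

\section{From Subgroup Tests to Bounded-Degree CSPs}

We now prove Theorem~\ref{thm:undec}. Our starting point is the following form of the theorem of Bowen, Chapman, Lubotzky and Vidick. It combines the completeness and soundness of the reduction from tailored games in \cite{BCLV} with the main theorem of \cite{BCV}.

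\begin{theorem}[\cite{BCLV,BCV}]\label{thm:AL}
From a Turing machine $\mathcal M$ one can compute a finite set $S_0$, a finite set $\mathcal W$ of words in the free group on $S_0$, a family $\mathcal A$ of subsets of $\mathcal W$, and a rational $\sigma>0$ with the following property. In an action of the free group, call a point $x$ \emph{accepted} if $\{w\in\mathcal W:wx=x\}\in\mathcal A$. If $\mathcal M$ halts, some action on a nonempty finite set has all points accepted. Otherwise, in every finite action at least a $\sigma$ fraction of the points are not accepted.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The link names are $S_0\cup\{m,h_1,\dots,h_5\}$. For $w\in\mathcal W$, let $\hat w$ be obtained by replacing each generator $s$ by $ms$ and each inverse by $\bar s\bar m$. This device only serves to avoid fixed points of links. Let $r\ge1$ bound the lengths of the words $\hat w$, and put $L=\lceil B/\sigma\rceil$.

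The type of a vertex is a name $\chi(v)\in[B]$. Its colour consists of a name $\psi(v)\in[B]$, a value $y(v)\in[3]$, and its part of an integer flow of capacity $L$. The vertex is \emph{exposed} if one of the following holds:
\begin{itemize}
\item its view contains $\bot$;
\item $\{w:\chi(\hat wv)=\chi(v)\}\notin\mathcal A$;
\item some $w\in\mathcal W$ has $\chi(\hat wv)=\chi(v)$ but $\psi(\hat wv)\ne\psi(v)$.
\end{itemize}
It is \emph{in conflict} if $y(v)=y(h_jv)$ for some $j$. Its loss is $0$ if it is exposed or if $\inn(v)\ge\one[v\text{ in conflict}]$, and $1$ otherwise. Theorem~\ref{thm:reduction} with $\kappa=1$ gives a language of predicates.

\subparagraph{The machine does not halt:} Take any network and a separating $\psi$. Every unexposed $v$ then has $\{w:\hat wv=v\}\in\mathcal A$. Let $T$ be a set of unexposed vertices. Restrict each map $ms$ to $T$, and extend it to a permutation of $T$. In the resulting action, a point is accepted if its ball of radius $r$ lies in $T$. Hence $\sigma|T|\le B\,\partial T$, and so $|T|\le L\,\partial T$. Lemma~\ref{lem:flow} with $\ell=1$ finds a flow with $\inn(v)\ge1$ at all unexposed vertices. The loss is $0$, so the instance is satisfied.

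\subparagraph{The machine halts:} Fix an action on a finite set $X$ with all points accepted. Let $H$ be a graph from Theorem~\ref{thm:col}. Orient its edges in both directions, and split the arcs into five permutations $h_j$ by K\H{o}nig's theorem. On $V(H)\times X\times\{0,1\}$ define
\[
s(u,x,i)=(u,sx,1-i),\qquad m(u,x,i)=(u,x,1-i),\qquad h_j(u,x,i)=(h_ju,x,i).
\]
Choose $\chi$ separating. Then $\chi(\hat wv)=\chi(v)$ holds exactly when $wx=x$, in which case $\hat wv=v$. So no colouring exposes any vertex.

If $H$ is $3$-colourable, the zero flow gives loss $0$. Otherwise every colouring has at least $\delta_0n$ vertices in conflict. If $b$ vertices have loss $1$, then
\[
0=\sum_v\inn(v)\ge\delta_0n-b-|P|Lb .
\]
By Theorem~\ref{thm:reduction}(ii), every vertex of loss $1$ is within distance $r$ of an unsatisfied constraint. The value is therefore at most $1-\gamma$ for $\gamma=\delta_0/(B(1+|P|L))$, which is computable from $\mathcal M$.
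\end{proof}

\subsection{Conclusion and Open Questions}
A degree bound lets the objective of a CSP detect the structure of its own instance. As a result, polynomial time is more powerful than semidefinite programming for these problems, and their optimal ratios are not computable. An exact answer for $k$-Dimensional Matching with fixed $k$ must therefore use something specific to that problem.

Three questions remain. Does Theorem~\ref{thm:main} hold for predicates, or over the Boolean alphabet? Can a single bounded-degree CSP have an approximation scheme together with a constant sum-of-squares gap? Finally, our constructions depend on short cycles. Does some form of the characterisation proposed in \cite{BGH} survive on instances of large girth?

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Take the local problem of Theorem~\ref{thm:local} for $\xi/2$. Apply Theorem~\ref{thm:reduction} with $\kappa=1/(2MB)$, and put $\gamma=\kappa\gamma_0$. Every instance has $\val(\Pi)=1-\kappa\opt(N)/n\ge1/2$. The algorithm attains value at least $\val(\Pi)-\xi\gamma/2\ge(1-\xi\gamma)\val(\Pi)$, which proves (a).

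For (b), let $\Pi$ be the instance of a gap network, so $\val(\Pi)\le1-\gamma$. Each bit assignment $\alpha$ gives a colouring and hence an assignment $\sigma(\alpha)$. Each label depends on at most $c_0$ bits, where $c_0$ is independent of $n$. Each constraint has payoff $1$ whenever certain $O(1)$ equations hold.

Theorem~\ref{thm:GS} gives a pseudo-expectation of degree $d=\Omega(n)$ on the bits that satisfies all equations. On any $O(1)$ bits it is a true distribution, so each constraint has pseudo-expected payoff $1$. Composing with $\sigma$ gives a pseudo-expectation for $\Pi$ of degree $\lfloor d/c_0\rfloor$ and value $1$.

For (c), assume $1-\gamma<c<1$ and fix one such $\Pi$, with $m$ bits. The function $f(\alpha)=c-\val_\Pi(\sigma(\alpha))$ is nonnegative and has negative pseudo-expectation. So its sum-of-squares degree exceeds $d$.

For large $N$, create a variable $(j,i_1,\dots,i_{c_0})$ for each variable $j$ of $\Pi$ and all $i_1,\dots,i_{c_0}\in[N]$. A string $x\in\{0,1\}^N$ assigns to it the label that $j$ receives when its bits are $x_{i_1},\dots,x_{i_{c_0}}$. Each $m$-subset $U\subseteq[N]$ defines a copy of $\Pi$ on these variables. That copy has degree at most two, and $c$ minus its value under $x$ equals $f(x_U)$.

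By the factorisation theorem for SDP relaxations \cite{LRS}, a relaxation of size $r$ with value at most $c$ on all these copies gives the matrix $(f(x_U))_{U,x}$ positive semidefinite rank $O(r)$. Theorem~\ref{thm:LRS} yields $r\ge N^{\Omega(d)}$. There are only $O(N^{c_0})$ variables, and $d$ can be made arbitrarily large. So $r$ is not polynomial. \qed

\section{Proof of claims}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{cl:fill}]
As long as some $\alpha$ supported on one vertex decreases $|e|$, add $\delta\alpha$ to $e$. This takes at most $|e|$ steps and does not change $s=\syn(e)$. Let $R$ be the final set of nonzero links, and let $d(v)$ be the degree of $v$ in $R$. We must show $|R|\le s$. Put $H=\{v:d(v)\ge\rho\Delta/8\}$. All vertex sets used below lie in $V(K)$ and have size at most $2|R|\le m$, so they are sparse.

First we count parallels. For a link name $a$, let $X_a=\{v:(v,a)\in R\}$. The number of pairs consisting of a link of $R$ and a transverse port that leads to a parallel link in $R$ is at most
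\begin{equation}\label{eq:par}
\sum_a2E(X_a)\le2\lambda\Delta|R| .
\end{equation}

A link of $R$ has at least $\rho\Delta$ nonzero entries, and at least $\rho\Delta/2$ of them lie in $K$-squares. Each such square has $\delta e\ne0$ or another side in $R$. If the link avoids $H$, fewer than $\rho\Delta/4$ of its squares have an adjacent side in $R$. So at least $\rho\Delta/4$ have $\delta e\ne0$ or a parallel side in $R$. At most $2\Delta|H|$ links meet $H$. Therefore
\begin{equation}\label{eq:R}
|R|\le2\Delta|H|+\frac{8s}{\rho\Delta}+\frac{8\lambda}{\rho}|R| .
\end{equation}

Now take $v\in H$, and extend $e$ by zero outside $K$. Two decompositions of $[e]_v$ differ by an element of $C^\otimes$. By minimality, each has at least $d(v)$ nonzero rows and columns. Since the codes are $\rho$-good, $[e]_v$ has weight at least $\rho\Delta d(v)$. At most $\rho\Delta d(v)/2$ of its nonzero entries lie outside $K$-squares. So at least $\rho^2\Delta^2/16$ $K$-squares at $v$ have a nonzero entry. Each of them has $\delta e\ne0$, or has one of its two far sides in $R$.

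The number of squares at $v$ with a far side in $R$ is at most $\sum_{p\in P}d(pv)$. Let $H'=\{u:d(u)\ge\rho^2\Delta/64\}$, so that $H\subseteq H'$ and $|H'|\le128|R|/(\rho^2\Delta)$. Ports leading outside $H'$ contribute at most $\rho^2\Delta^2/32$ to the sum, and each other port contributes at most $2\Delta$. Summing over $H$,
\[
\frac{\rho^2\Delta^2}{32}|H|\le s+4\Delta E(H')\le s+\frac{512\lambda\Delta}{\rho^2}|R| .
\]
Substituting in \eqref{eq:R} gives $|R|\le72s/(\rho^2\Delta)+2^{16}\lambda\rho^{-4}|R|$. The last coefficient is $1/2$ and $\Delta\ge144/\rho^2$, so $|R|\le s$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sdp}]
Assume $\zeta\le1$. Consider maximising $\langle Q,X\rangle$ over $X\succeq0$ with $X_{vv}\le1$. The dual minimises the trace of a nonnegative diagonal $D\succeq Q$. Both programs are strictly feasible, and their value is at most $3n$. Compute feasible solutions with duality gap at most $\theta=\zeta^2/1000$. The gap equals $\langle D-Q,X\rangle+\sum_vD_v(1-X_{vv})$, and $\|D-Q\|\le7n$.

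Write $X$ as the Gram matrix of vectors $y_v$. Then
\[
(QX)_{vv}=D_vX_{vv}-\langle y_v,((D-Q)y)_v\rangle,\qquad \sum_v\|((D-Q)y)_v\|^2\le7n\theta .
\]
By Cauchy--Schwarz, $\sum_v|(QX)_{vv}-D_v|\le\theta+n\sqrt{7\theta}\le\zeta n/2$.

Project the $y_v$ onto $h$ independent vectors of four-wise independent signs, and scale by $h^{-1/2}$. Each inner product keeps its mean and has variance at most $2/h$. Shrink the vectors into the unit ball and round them to a fine grid $\mathcal X$. For a large constant $h$, every inner product has expected error at most $\zeta/6$. The rows of $Q$ have $\ell_1$-norm at most $3$, so the expected total error in the gains is at most $\zeta n/2$. The sample space has polynomial size, and we try all its points.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:round}]
Let $f=\Phi(W)\one_X$. Its values lie in $[0,1]$ and sum to $|X|$. Since $X$ avoids $J$ and $Q\preceq D$,
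\begin{equation}\label{eq:energy}
\langle f,(I-W)f\rangle\le2\eps|X| .
\end{equation}
Let $\nu$ be the spectral probability measure of $\one_X$ with respect to $W$. As $X$ is dense, $\nu$ has mean greater than $\lambda$, so $\nu[\lambda/2,1]\ge\lambda/2$. On $[\lambda/2,1-1/t]$ we have $\Phi(x)^2(1-x)\ge4^t\eps/(4t)$. By \eqref{eq:energy}, this interval has mass at most $8t/4^t\le\lambda/4$. Moreover $\Phi\ge0$ on $[-1,1]$ and $\Phi\ge1/8$ on $[1-1/t,1]$. Hence $\langle\one_X,f\rangle\ge\lambda|X|/32=4\mu|X|$.

For every $u\in[\mu,2\mu]$, the set $Y_u=\{f>u\}$ has size at most $|X|/\mu$ and contains at least $2\mu|X|$ vertices of $X$. At most $2\Delta|X|/\mu$ links meet $Y_\mu$. By \eqref{eq:energy}, the squared differences of $f$ across all links sum to at most $4\Delta\eps|X|$. By Cauchy--Schwarz, the average of $\partial Y_u$ over $u\in[\mu,2\mu]$ is at most $\Delta\sqrt{8\eps/\mu^3}\,|X|$. This is at most $\eta|X|$ for large $t$.
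\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:prune}]
We first split $T\setminus J$ into pieces, following an idea of Kun \cite{Kun}. This step is used only in the analysis. Start with $U=T\setminus J$. While $U$ has a dense subset, take a smallest one $X$, take $Y$ from Claim~\ref{cl:round}, and remove the piece $A=Y\cap U$ from $U$. What remains at the end is the last piece.

In each piece $A$, all subsets of size less than $\mu|A|$ are sparse, by the minimality of $X$. At most $\eta|X|\le\eta|A|/\mu$ links join $A$ to later pieces. Let $\out(A)$ count the ports that lead out of $A$. Then
\[
\sum_A\out(A)\le2\eta n/\mu+\partial T+2\Delta|J\cap T| .
\]

Fix a piece $A$ and put $\theta=\rho/2$. Start from all links inside $A$. Repeatedly delete a link for which more than $\theta\Delta$ of its squares have a missing side. The surviving links form a core, so they lie in $K^*$. It suffices to show that $O(\out(A))$ links are deleted, with a constant depending only on $\rho$ and $\Delta$. If $\out(A)=0$, none is.

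Let $R$ be any initial segment of the deleted links with $2|R|<\mu|A|$. Let $R_0\subseteq R$ consist of the links that lie in a square not contained in $A$. Each has an end with a port leading out of $A$, so $|R_0|\le2\Delta\out(A)$. Let $R_1\subseteq R$ consist of the links with at least $\theta\Delta/2$ parallels in $R$. As in \eqref{eq:par}, $|R_1|\le4\lambda|R|/\theta$.

Every other link of $R$ has an end at which more than $\theta\Delta/4$ links were deleted earlier. Let $H$ be the set of vertices of degree more than $\theta\Delta/4$ in $R$. For $v\in H$, consider the first $\lfloor\theta\Delta/4\rfloor+1$ links deleted at $v$. Each lies in $R_0\cup R_1$ or has its other end in $H$. Since $H$ is sparse,
\[
\frac{\theta\Delta}{4}|H|\le2|R_0|+2|R_1|+2\lambda\Delta|H| .
\]
Thus $|R|\le|R_0|+|R_1|+2\Delta|H|\le(33/\theta)(|R_0|+|R_1|)$. As $\lambda\le\theta^2/264$, we obtain $|R|\le132\Delta\out(A)/\theta$.

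If we can take $R$ to be all deleted links, we are done. Otherwise take the longest admissible segment. It satisfies $\mu|A|\le2|R|+2=O(\out(A))$, and $A$ contains at most $\Delta|A|$ links in total.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:comp}]
We first record a consequence of Claim~\ref{cl:fill}. Suppose that all subsets of $V(K)$ of size at most $m$ are sparse, and that $u\le m/2$ links of $K$ leave a set $Y\subseteq V(K)$. Use the repetition codes and $e=\delta\one_Y$, so that $\syn(e)=0$. After changing $\one_Y$ on at most $u$ vertices, it is constant along the links of $K$. Since $K$ is connected,
\begin{equation}\label{eq:cut}
\min\big(|Y|,\,|V(K)\setminus Y|\big)\le u .
\end{equation}

Let $X$ be a smallest dense subset of $V(K)$, if there is one. Then $|X|\ge2$. Take $Y$ from Claim~\ref{cl:round}, and apply \eqref{eq:cut} to $Y\cap V(K)$ with $m=|X|-1$. This set has at least $\mu|X|>\eta|X|$ vertices, so its complement in $V(K)$ has at most $\eta|X|$. Hence $|V(K)|\le2|X|/\mu$, which proves the first assertion.

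Now let $m=\mu|V(K)|/4$ and suppose that $K$ is not solvable. Then every $\alpha$ violates more than $m/2$ links of $K$. Otherwise we could apply Claim~\ref{cl:fill} to $e=\beta+\delta\alpha$, which has $\syn(e)=0$, and obtain a solution.

Finally, take $Y$ and $u$ as in the statement. If $u>m/(6\Delta)$, then $|Y|\le|V(K)|\le24\Delta u/\mu$. Otherwise \eqref{eq:cut} applies. If $|V(K)\setminus Y|\le u$, at most $u+2\Delta u\le m/2$ links of $K$ are violated, a contradiction. So $|Y|\le u$.
\end{proof}

\section{Quoted Theorems}

\begin{theorem}[\cite{KP}, Theorem 1 and the proof of Corollary 1, with the Gilbert--Varshamov bound]\label{thm:KP}
There is a rational $\rho\in(0,1/2]$ such that, for all large $\Delta$ divisible by $4$, there is a pair $C$ of binary codes of dimensions $(\Delta/4,3\Delta/4)$ for which $C$ and $C^\perp$ are both $\rho$-good.
\end{theorem}

\begin{theorem}[\cite{LPS}]\label{thm:LPS}
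Let $\Delta/2-1$ be a prime congruent to $1$ modulo $4$. There are arbitrarily large finite groups $G$ with a symmetric generating set $A$ of size $\Delta/2$ such that all eigenvalues of the normalised Cayley graph, except for one, have absolute value at most $\sqrt{8/\Delta}$.
\end{theorem}

\begin{theorem}[\cite{Gri,Sch}]\label{thm:GS}
If a linear system over $\FF$ with $O(1)$ variables per equation has no refutation of width $w$, then some pseudo-expectation of degree $\Omega(w)$ satisfies all its equations.
\end{theorem}

\begin{theorem}[\cite{LRS}]\label{thm:LRS}
Let $f:\{0,1\}^m\to\mathbb R_{\ge0}$ have sum-of-squares degree $d+2$. As $N\to\infty$, the matrix with entries $f(x_U)$, indexed by $m$-subsets $U\subseteq[N]$ and strings $x\in\{0,1\}^N$, has positive semidefinite rank $\Omega((N/\log N)^{d/4})$.
\end{theorem}

\begin{theorem}[\cite{FHKS}]\label{thm:col}
There is a rational $\delta_0>0$ for which it is $\mathbf{NP}$-hard to distinguish $3$-colourable $5$-regular graphs from $5$-regular graphs in which every $3$-colouring leaves at least a $\delta_0$ fraction of the edges monochromatic.
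\end{theorem}

\end{document}
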